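\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\OK}{\mathcal O_{\mathbb K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bxi}{\boldsymbol \xi}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\house}[1]{\overline{\lvert #1\rvert}}

\title[Algebraic independence measures for $E$-values]
{A short proof of the algebraic independence measure for values of $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

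\begin{abstract}
Adamczewski and Faverjon recently showed that an integer polynomial in values
of $E$-functions is either zero or bounded below as in Lang's measure, even when
the functions are algebraically dependent. We give a short proof of their
theorem. It takes place in the $\Q$-vector space of complex numbers formed by the
values of a differential module, where neither the relations between the
functions nor those between their values require any treatment. The proof is the
same at regular and at singular points. It therefore yields the measure for
arbitrary $E$-values without Andr\'e's theorem on singularities, and that theorem
becomes a quick consequence of the same estimate.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic study of $E$-functions began in 1929 with Siegel~\cite{Si29}. Its
central result, due to Siegel and Shidlovskii (see \cite{Si49,Sh89}), concerns
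$E$-functions $f_1,\ldots,f_m$ forming a solution of a system
\begin{equation}\label{eq:system}
Y'(z)=A(z)Y(z),\qquad A\in\mathcal M_m(\Qbar(z)).
\end{equation}
It asserts that, if $\alpha\in\Qbar^\times$ is \emph{regular}, that is, not a pole
of $A$, then the transcendence degree of $f_1(\alpha),\ldots,f_m(\alpha)$ over
$\Qbar$ equals
\[
t:={\rm tr.deg}_{\Qbar(z)}(f_1,\ldots,f_m).
\]
This article is about the quantitative form of that statement.

\subsection{The general algebraic independence measure}

Siegel's memoir already contains a lower bound for polynomials in the values of
the Bessel function and its derivative. Lang~\cite{La62} obtained such a bound
at the regular points of any system for which $t=m$, and Shidlovskii treated
various cases with $t<m$ under additional hypotheses; see
\cite[Chaps.~11--13]{Sh89}. The general case was settled by Adamczewski and
Faverjon, first in \cite{AF25} and then in \cite[Thm.~1.1]{AF26}. Our purpose is
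to give a simpler proof of their result, in the following form.

\begin{thm}\label{thm:main}
Let $f_1,\ldots,f_m$ be $E$-functions forming a solution of~\eqref{eq:system},
and let $\alpha\in\Qbar^\times$, regular or not. There exist $C_2>0$ and, for each
integer $d\geq1$, a constant $C_1(d)>0$ with the following property. If
$P\in\Z[X_1,\ldots,X_m]$ has degree at most $d$ and height at most $H$, then either
$P(f_1(\alpha),\ldots,f_m(\alpha))=0$ or
\begin{equation}\label{eq:measure}
\lvert P(f_1(\alpha),\ldots,f_m(\alpha))\rvert\geq C_1(d)\,H^{-C_2d^t}.
\end{equation}
One may take $C_2=C_3D^{t+1}$, where $C_3$ depends only on $f_1,\ldots,f_m$, and $D$
is the degree of a number field containing $\alpha$ and the coefficients of $A$ and
of the $f_i$.
\end{thm}

Since $P$ need not involve every variable, this covers all subfamilies of
$f_1,\ldots,f_m$. Theorem~1.1 of \cite{AF26} is the case of a regular point. The
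dependence of $C_2$ on $D$ is stated without proof in \cite[\S3.5.4]{AF26}.

A different route to a lower bound is the linear independence measure of Fischler
and Rivoal~\cite[Thm.~1]{FR24}, which rests on the work of Andr\'e~\cite{An00} and
Beukers~\cite{Be06}. Applied to the monomials of degree at most $d$, it gives an
exponent of order $d^{mD}$ rather than $d^t$.

\subsection{Singular points and Andr\'e's theorem}

Let $\mathbf E$ be the set of values of $E$-functions at algebraic points. Because
Theorem~\ref{thm:main} allows singular points, it immediately gives
\cite[Cor.~1.2]{AF26}.

\begin{coro}\label{coro:values}
Let $\xi_1,\ldots,\xi_r\in\mathbf E$. There is an integer $t\geq0$ such that the
non-zero numbers $P(\xi_1,\ldots,\xi_r)$, with $P\in\Z[X_1,\ldots,X_r]$, obey a
lower bound of the form~\eqref{eq:measure}.
\end{coro}

In \cite{AF25,AF26}, this corollary is reached through the following result
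of Andr\'e~\cite{An00}.

\begin{thm}[Andr\'e]\label{thm:Andre}
The minimal differential equation of a non-zero $E$-function has a basis of
holomorphic solutions at every point of $\C^\times$.
\end{thm}

Andr\'e deduced it from the theory of $G$-functions. Adamczewski and Faverjon
\cite[\S4]{AF26} found a proof within the theory of $E$-functions, by a second
construction designed for singular points. Here Theorem~\ref{thm:Andre} is not an
input, and it needs no construction of its own.

\subsection{Organization of the paper}

Section~\ref{sec:method} compares our argument with the earlier ones and
identifies what we borrow from them. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. We use three classical tools, all of which are also used
in \cite{AF25,AF26}: Siegel's lemma on linear equations, the Hilbert--Serre
theorem, and Shidlovskii's lemma in its original form. Section~\ref{sec:singular}
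contains the proofs of Theorem~\ref{thm:Andre} and Corollary~\ref{coro:values}.
For completeness, Shidlovskii's lemma is proved in Appendix~\ref{app}.

\subsection{Notation and definitions}

Throughout, $\K\subset\C$ is a number field of degree $D$, and
$\theta_1,\ldots,\theta_D$ is a $\Z$-basis of its ring of integers $\OK$. The house
$\house{\gamma}$ of $\gamma\in\K$ is the largest modulus of a conjugate of $\gamma$.
Up to constant factors, it is also the largest modulus of a coordinate of $\gamma$
in this basis. The height of an integer polynomial is the largest modulus of its
coefficients. We write $\partial=d/dz$, and $\ord_a$ for the order at $z=a$.

A series $\sum_{k\geq0}b_kz^k/k!\in\Qbar[[z]]$ is an \emph{$E$-function} if it is
annihilated by a non-zero linear differential operator over $\Qbar(z)$ and if, for
some $C$ and all $k$, both $\house{b_k}$ and the least common denominator of
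$b_0,\ldots,b_k$ are at most $C^{k+1}$. Such a series is entire and has its
coefficients in a number field. The $E$-functions form a ring, stable under
$\partial$ and under $z\mapsto\alpha z$ for $\alpha\in\Qbar$.

\section{The method}\label{sec:method}

This section is informal and is not used in the proofs. We take $\alpha=1$ and
write $\bxi:=(f_1(1),\ldots,f_m(1))$.

\subsection{The construction with linear forms}

Siegel and Lang introduce one variable for each monomial of degree at most
$\delta$ in the $f_i$, and build an invertible matrix of linear forms in these
variables. Most rows are multiples of $P$ by monomials. The others come from the
derivatives of an auxiliary function $R$ with a zero of high order at the origin.
If $P(\bxi)$ were too small, the determinant would violate Liouville's inequality.

When the monomials are linearly dependent over $\K(z)$, the derivatives of $R$ no
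longer supply enough independent forms. The remedy in \cite{AF25,AF26} is to add
rows taken from the ideal of functional relations. One must then choose a basis of
relations that stays independent at $z=1$, rework Siegel's rank argument for the
enlarged matrix, and compare this ideal with the ideal of numerical relations. At
a singular point, the derivatives of $R$ cannot in general be specialized to forms
in the given variables. There, \cite[\S4]{AF26} uses a number of variables that
grows with the degree of the approximant, together with a sequence of differential
equations whose leading coefficients have minimal degree.

\subsection{The construction with numbers}

We work with numbers instead of forms. Let $M$ be the $\K(z)$-span of the
monomials, and let $V\subset\C$ be the set of values at $1$ of those elements of
$M$ that are holomorphic there. This has three effects.
\begin{itemize}
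\item[(i)] Any relation, functional or numerical, is just the element $0$ of $V$.
No ideal appears and no row has to be added.
\item[(ii)] The space $V$ does not depend on a basis of $M$, and it contains all the
Taylor coefficients of $R$ at $1$. One Laurent expansion shows that an initial
segment of them spans $V$. Poles of the system at $1$ are harmless, so any basis
of monomials will do.
\item[(iii)] We may view $V$ as a vector space over $\Q$. The determinant is then a
rational integer, and its conjugates need not be estimated.
\end{itemize}

\subsection{Relation to earlier work}

The auxiliary function, the determinant argument and the use of multiples of $P$
are due to Siegel \cite{Si29,Si49}. The non-vanishing lemma is Shidlovskii's, and
our choice of parameters is a familiar one in the quantitative theory
\cite{Sh89}. From \cite{AF25,AF26} we take the observation that $P(\bxi)\neq0$ is
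enough to make the multiples of $P$ fill most of the space. The idea that the few
derivatives needed at a singular point can be left unreduced, at a small
arithmetic cost, comes from \cite[\S4]{AF26}; here it takes the form of
Lemma~\ref{lem:values}(b). We also mention Bertrand's proof of the qualitative
theorem by interpolation determinants~\cite{Ber12}, which is set up independently
of a choice of basis, and Fischler's rank estimate~\cite{Fi18}, which applies at
certain regular singular points.

\section{Proof of the measure}\label{sec:proof}

\subsection{The space of values}\label{sec:values}

Let $M\neq0$ be a $\K(z)$-vector space which is spanned by finitely many
$E$-functions in $\K[[z]]$ and is stable under $\partial$. Its elements are
meromorphic on $\C$. Set
\[
V:=\{g(1): g\in M\text{ holomorphic at }1\},\qquad
\mu:=\dim_{\K(z)}M,\qquad v:=\dim_\Q V.
\]
We call $V$ the \emph{space of values} of $M$. It is a $\K$-subspace of $\C$. If
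$g\in M$ is holomorphic at $1$, then so are its derivatives, and hence $V$ contains
all the Taylor coefficients of $g$ at $1$. In particular, $V\neq0$.

By (a) below, $v$ is finite. We let $\Lambda$ be the $\OK$-module generated by a
$\K$-basis of $V$, and we fix a $\Z$-basis $\omega_1,\ldots,\omega_v$ of $\Lambda$. For
$x\in V$, we let $\|x\|$ be the largest modulus of its coordinates in this basis,
whereas $|x|$ is its modulus as a complex number. Note that
$\|\gamma x\|=O(\house{\gamma}\,\|x\|)$ for $\gamma\in\K$ and $x\in V$.

\begin{lem}\label{lem:values}
{\rm (a)} One has $v\leq D\mu$.

{\rm (b)} Let $g=\sum_{k\geq0}c_k(z-1)^k$ be a fixed element of $M$, holomorphic at
$1$. For every integer $\ell\geq2$, there is a positive integer $q\leq\ell^{O(\ell)}$
such that $qc_k\in\Lambda$ and $\|c_k\|\leq\ell^{O(\ell)}$ for all $k\leq\ell$.
\end{lem}

\begin{proof}
(a) Any $\mu+1$ elements of $M$ holomorphic at $1$ satisfy a linear relation with
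coprime coefficients in $\K[z]$. Setting $z=1$ gives a non-trivial relation over
$\K$ between their values. Thus $\dim_\K V\leq\mu$.

(b) The function $g$ satisfies a linear differential equation over $\OK[z]$.
Expanding it at $1$ gives a recurrence
\[
a_0(k)c_k=a_1(k)c_{k-1}+\cdots+a_J(k)c_{k-J}\qquad(k\geq k_0),
\]
with $a_j\in\OK[X]$ and $a_0\neq0$. After multiplying by the product of the other
conjugates of $a_0$ and increasing $k_0$, we may assume that $a_0(k)$ is a non-zero
rational integer for all $k\geq k_0$. Choose an integer $q_0\geq1$ with
$q_0c_k\in\Lambda$ for $k<k_0$. By induction on $k$, the integer
$q:=q_0\prod_{k_0\leq k\leq\ell}|a_0(k)|$ is suitable. The recurrence also gives
$\|c_k\|\leq\ell^{O(1)}\max_{j<k}\|c_j\|$ for $k_0\leq k\leq\ell$, whence the bound
on $\|c_k\|$.
\end{proof}

\subsection{Small generators}

Fix a basis $\bh={}^{\rm t}(h_1,\ldots,h_\mu)$ of $M$ consisting of $E$-functions.
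Then $\bh'=B\bh$ with $B\in\mathcal M_\mu(\K(z))$. Fix a non-zero $T\in\K[z]$ such
that $TB$ has polynomial entries; we allow $T(1)=0$. To a row vector
$\bp\in\K[z]^\mu$ we attach the function $R:=\bp\bh$ and the rows
\[
\bp_0:=\bp,\qquad \bp_{k+1}:=T(\bp_k'+\bp_kB)\in\K[z]^\mu,
\]
so that $\bp_k\bh=(T\partial)^kR$. If $\deg\bp\leq n$, then $\deg\bp_k\leq n+O(1)$ for
$k<\mu$. We set $\Delta:=\det(\bp_0,\ldots,\bp_{\mu-1})\in\K[z]$. The next statement
is classical; see \cite[Chap.~3, Lem.~8]{Sh89} or Appendix~\ref{app}.

\begin{lem}[Shidlovskii]\label{lem:Shid}
There is a constant $c_0$, independent of $n$ and $\bp$, such that $\Delta\neq0$
whenever $\bp\neq0$, $\deg\bp\leq n$ and $\ord_0R>(\mu-1)n+c_0$.
\end{lem}

We also use Siegel's lemma \cite{Si29}: a system of $N_1$ homogeneous linear
equations in $N_2>N_1$ unknowns, with integer coefficients of modulus at most
$X\geq1$, has a non-zero integer solution bounded by $1+(N_2X)^{N_1/(N_2-N_1)}$.

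Below, $n$ tends to infinity, and the terms $O(\cdot)$ and $o(1)$ depend only on
$\K$, $M$ and the choices made once and for all.

\begin{prop}\label{prop:small}
For all large $n$, the space $V$ is spanned over $\Q$ by elements $x\in\Lambda$ such
that
\[
\|x\|\leq n!^{1+o(1)}\qquad\text{and}\qquad |x|\leq n!^{1-\mu+o(1)}.
\]
\end{prop}

\begin{proof}
\emph{The auxiliary function.} Set $s:=\lceil n/\sqrt{\log n}\,\rceil$ and
$N:=\mu n-s$. Write $h_i=\sum_kb_{i,k}z^k/k!$, and take $\bp=(P_1,\ldots,P_\mu)$ with
$P_i:=n!\sum_{j<n}\pi_{i,j}z^j/j!$ and unknowns $\pi_{i,j}\in\OK$. Then
\[
R=n!\sum_{k\geq0}r_k\frac{z^k}{k!},\qquad
r_k=\sum_{i=1}^\mu\ \sum_{j\leq\min(k,n-1)}\binom kj\pi_{i,j}\,b_{i,k-j}.
\]
Once denominators are cleared and coordinates are taken in
$\theta_1,\ldots,\theta_D$, the conditions $r_0=\cdots=r_{N-1}=0$ become $DN$
equations in $D\mu n$ unknowns, with integer coefficients of size $e^{O(n)}$. As
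$N/s\leq\mu\sqrt{\log n}$, Siegel's lemma gives a non-zero solution with
$\house{\pi_{i,j}}\leq e^{O(n\sqrt{\log n})}=n!^{o(1)}$. It follows that
$|r_k|\leq n!^{o(1)}C^k$ for all $k$, with $C$ fixed. Hence, for $|z|\leq2$,
\[
|R(z)|\leq n!^{1+o(1)}\sum_{k\geq N}\frac{(2C)^k}{k!}
\leq n!^{1+o(1)}\,\frac{(2C)^Ne^{2C}}{N!}=n!^{1-\mu+o(1)}.
\]
Write $R=\sum_kx_k(z-1)^k$. Then $x_k\in V$, and Cauchy's inequality on $|z-1|=1$
gives
\begin{equation}\label{eq:small}
|x_k|\leq n!^{1-\mu+o(1)}\qquad\text{uniformly in }k.
\end{equation}

\smallskip
\emph{The first $x_k$ span $V$.} Since $n-s\to\infty$, Lemma~\ref{lem:Shid} gives
$\Delta\neq0$ for large $n$. By Cramer's rule,
\begin{equation}\label{eq:Cramer}
\Delta h_i\in\K[z]R+\K[z]R'+\cdots+\K[z]R^{(\mu-1)}\qquad(1\leq i\leq\mu).
\end{equation}
Thus $\ord_0\Delta\geq N-O(1)$. As $\deg\Delta\leq\mu n+O(1)$, we get
$\ord_1\Delta\leq s+O(1)$. Now each $\omega_j$ is the value at $1$ of a fixed
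$\K(z)$-linear combination $g_j$ of the $h_i$. By~\eqref{eq:Cramer},
\[
g_j=F_{j,0}R+F_{j,1}R'+\cdots+F_{j,\mu-1}R^{(\mu-1)},
\]
with $F_{j,k}\in\K(z)$ and $\ord_1F_{j,k}\geq-s-O(1)$. Comparing the constant terms
of the Laurent expansions at $1$, we find that $\omega_j$ is a $\K$-linear
combination of $x_0,\ldots,x_\ell$, where $\ell=s+O(1)$. So the numbers
$\theta_ix_k$, with $1\leq i\leq D$ and $k\leq\ell$, span $V$ over $\Q$.

\smallskip
\emph{Denominators and norms.} We have $\ell^{\ell}=n!^{o(1)}$. By
Lemma~\ref{lem:values}(b), the Taylor coefficients at $1$ of $h_1,\ldots,h_\mu$ of
index at most $\ell$ have norm at most $n!^{o(1)}$, and they lie in $q^{-1}\Lambda$
for some positive integer $q\leq n!^{o(1)}$. The Taylor coefficients at $1$ of the
$P_i$ lie in $\OK$ and have house at most $2^nn!^{1+o(1)}$. Expanding
$R=\sum_iP_ih_i$, we obtain $qx_k\in\Lambda$ and $\|x_k\|\leq n!^{1+o(1)}$ for
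$k\leq\ell$. In view of~\eqref{eq:small}, the numbers $q\theta_ix_k$ have all the
required properties.
\end{proof}

\subsection{The determinant}

\begin{prop}\label{prop:det}
{\rm (a)} One has $v\geq\mu$.

{\rm (b)} There is a constant $c>0$ such that, if $y_1,\ldots,y_u\in\Lambda$ are
linearly independent over $\Q$, with $\|y_i\|\leq H$ for all $i$ and
$v-u\leq\mu/2$, then $\max_i|y_i|\geq cH^{-6v}$.
\end{prop}

\begin{proof}
For the moment, let $u\geq0$ be arbitrary. Let $y_1,\ldots,y_u\in\Lambda$ be
linearly independent, with $\|y_i\|\leq H$ and $|y_i|\leq\eta$, where $H\geq1$ and
$\eta\geq0$. Complete them to a $\Q$-basis $y_1,\ldots,y_v$ of $V$ by $v-u$ elements
given by Proposition~\ref{prop:small}. Let $S$ be the integer matrix whose $i$th
row consists of the coordinates of $y_i$, and let $S_i$ be the cofactor of its
$(i,1)$ entry. Then $|\det S|\geq1$, and Cramer's rule gives
\[
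\omega_1\det S=S_1y_1+\cdots+S_vy_v.
\]
We have $|S_i|\leq H^vn!^{v-u+o(1)}$ for $i\leq u$, and
$|S_i|\leq H^vn!^{v-u-1+o(1)}$ for $i>u$. Therefore
\begin{equation}\label{eq:key}
1\leq H^v\,n!^{v-u+o(1)}\bigl(\eta+n!^{-\mu}\bigr),
\end{equation}
where $o(1)$ does not depend on $y_1,\ldots,y_u$, $H$ or $\eta$.

(a) Take $u=0$, $H=1$ and $\eta=0$, and let $n$ tend to infinity.

(b) By (a), $u\geq1$, so that $H\geq1$. Take $\eta:=\max_{i\leq u}|y_i|$.
By~\eqref{eq:key}, there is a fixed $n_0\geq4$ such that
\[
2\leq H^vn!^{2\mu/3}\bigl(\eta+n!^{-\mu}\bigr)\qquad(n\geq n_0).
\]
Choose the least $n\geq n_0$ with $H^v\leq n!^{\mu/3}$. Then $2\leq n!^\mu\eta+1$,
that is, $\eta\geq n!^{-\mu}$. Either $n=n_0$, or
$n!^\mu\leq(n-1)!^{2\mu}<H^{6v}$. The result follows with $c:=n_0!^{-\mu}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

Let $\K$ contain $\alpha$ and the coefficients of $A$ and of the $f_i$. Replacing
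$f_i(z)$ by $f_i(\alpha z)$, we reduce to $\alpha=1$, and we set
$\bxi:=(f_1(1),\ldots,f_m(1))$.

For $\delta\geq1$, let $M_\delta$ be the $\K(z)$-span of the monomials of degree at
most $\delta$ in $f_1,\ldots,f_m$. By~\eqref{eq:system}, it is stable under
$\partial$. Let $V_\delta$, $\Lambda_\delta$, $\mu(\delta)$ and $v(\delta)$ be
attached to it as in Section~\ref{sec:values}. From the definition,
\[
V_\delta\subset V_{\delta+1}\qquad\text{and}\qquad
V_\delta\cdot V_{\delta'}\subset V_{\delta+\delta'}.
\]
By the Hilbert--Serre theorem (see \cite[p.~231]{FN}), $\mu(\delta)$ agrees for large
$\delta$ with a polynomial of degree $t$. Hence there are
$\lambda_2\geq\lambda_1>0$ such that
\[
\lambda_1\delta^t\leq\mu(\delta)\leq\lambda_2\delta^t\qquad(\delta\geq1).
\]
These constants depend only on the original functions, since $\mu(\delta)$ is
unchanged by enlarging $\K$ and by the substitution $z\mapsto\alpha z$.

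\subsubsection{Choice of the degree}

Set $\tau:=\lceil2^{t+1}D\lambda_2/\lambda_1\rceil$, and let $d\geq1$. By
Lemma~\ref{lem:values}(a), the $\tau$ differences $v(jd)-v(jd-d)$, for
$\tau<j\leq2\tau$, have sum at most $v(2\tau d)\leq D\lambda_2(2\tau d)^t$. So one of
the corresponding integers $\delta=jd$ satisfies
\begin{equation}\label{eq:codim}
v(\delta)-v(\delta-d)\leq\frac{D\lambda_2(2\tau d)^t}{\tau}
\leq\frac{\lambda_1(\tau d)^t}{2}\leq\frac{\mu(\delta)}2 .
\end{equation}

\subsubsection{The multiples of $P(\bxi)$}

Let $w_1,\ldots,w_u$ be a $\Q$-basis of $V_{\delta-d}$. After multiplying it by a
positive integer, we may assume that the product of each $w_i$ by each monomial of
degree at most $d$ in $\bxi$ lies in $\Lambda_\delta$. None of these choices
involves $P$.

Now let $P\in\Z[X_1,\ldots,X_m]$ have degree at most $d$ and height at most $H$, and
suppose that $P(\bxi)\neq0$. The numbers $y_i:=P(\bxi)w_i$ are then linearly
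independent over $\Q$. They lie in $\Lambda_\delta$ and satisfy $\|y_i\|\leq c'H$,
with $c'$ independent of $P$. By~\eqref{eq:codim}, Proposition~\ref{prop:det}(b)
applies to $M_\delta$ and gives
\[
|P(\bxi)|\,\max_i|w_i|\geq c\,(c'H)^{-6v(\delta)}.
\]
Finally, $\tau\leq2^{t+2}D\lambda_2/\lambda_1$, so that
\[
6v(\delta)\leq6D\lambda_2(2\tau d)^t\leq C_3D^{t+1}d^t,
\qquad C_3:=6\lambda_2\bigl(2^{t+3}\lambda_2/\lambda_1\bigr)^t.
\]
This proves Theorem~\ref{thm:main}.\qed

\subsubsection{Remarks}

Regularity matters only when one asks whether $P(\bxi)$ vanishes. If $1$ is
regular, then $V_\delta$ is the $\K$-span of the monomials of degree at most $\delta$
in $\bxi$, and the inequalities $\mu(\delta)\leq v(\delta)\leq D\mu(\delta)$ give the
Siegel--Shidlovskii theorem in the usual way. We have not tried to make $C_1(d)$
explicit, nor to recover Beukers' lifting theorem~\cite{Be06}; for both, see
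\cite{AF26}.

\section{Consequences at singular points}\label{sec:singular}

We first prove Theorem~\ref{thm:Andre}. The finite singularities of the minimal
equation of an $E$-function $f\neq0$ are algebraic. After a substitution
$z\mapsto\alpha z$, it is thus enough to consider the point $1$.

\subsection{The rational case}

Suppose that $f\in\Q[[z]]$. Its minimal operator $L$ is then defined over $\Q(z)$;
let $\mu$ be its order. Take $\K=\Q$, and let $M$ be spanned by
$f,f',\ldots,f^{(\mu-1)}$. Lemma~\ref{lem:values}(a) and
Proposition~\ref{prop:det}(a) give $v=\mu$. Writing each Taylor coefficient of $f$
at $1$ in the basis $\omega_1,\ldots,\omega_\mu$, we obtain
\[
f=\omega_1\varphi_1+\cdots+\omega_\mu\varphi_\mu,\qquad\varphi_j\in\Q[[z-1]].
\]
As the $\omega_j$ are linearly independent over $\Q$, the equation $Lf=0$ forces
$L\varphi_j=0$ for all $j$. Expanding the elements of $M$ at $1$ shows that the
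Taylor coefficients of $f$ span $V$ over $\Q$. Their coordinate vectors therefore
have rank $\mu$, which means that the $\varphi_j$ are linearly independent.

Taking linear combinations, we get $\mu$ formal power series solutions with distinct
orders at $1$. These orders are roots of the indicial polynomial of $L$ at $1$, which
thus has degree $\mu$. This is Fuchs' condition for $1$ to be an ordinary or regular
singular point, and at such a point every formal power series solution converges
(see \cite[Chaps.~XV--XVII]{In}). Hence $\varphi_1,\ldots,\varphi_\mu$ is a basis of
holomorphic solutions.

\subsection{The general case}

As in \cite[\S4.2]{AF26}, write $f\in\K[[z]]$ as $\theta_1g_1+\cdots+\theta_Dg_D$ with
$g_j\in\Q[[z]]$. Each $g_j$ is a $\Qbar$-linear combination of the Galois conjugates
of $f$, and so is an $E$-function. Let $L$ be the least common left multiple of the
minimal operators of the non-zero $g_j$. Its solutions are sums of solutions of
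these operators, so they are holomorphic at $1$. Since $Lf=0$, the minimal operator
of $f$ is a right factor of $L$. This proves Theorem~\ref{thm:Andre}.\qed

\subsection{Proof of Corollary~\ref{coro:values}}

This does not use Theorem~\ref{thm:Andre}. By rescaling the variable, write
$\xi_i=f_i(1)$ for some $E$-functions $f_1,\ldots,f_r$. Together with finitely many
of their derivatives, they form a solution of a system~\eqref{eq:system}.
Theorem~\ref{thm:main} applies with $\alpha=1$, and $t$ is the transcendence degree
over $\Qbar(z)$ of the differential field generated by the $f_i$.\qed

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Shidlovskii's lemma}\label{app}

We prove Lemma~\ref{lem:Shid}. The argument is essentially Shidlovskii's
\cite[Chap.~3]{Sh89}.

Suppose that $\bp\neq0$, $\deg\bp\leq n$ and $\Delta=0$. Let $r$ be the least index
such that $\bp_r$ is a $\K(z)$-linear combination of $\bp_0,\ldots,\bp_{r-1}$. Then
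$1\leq r\leq\mu-1$. The matrix $\Gamma$ with rows $\bp_0,\ldots,\bp_{r-1}$ has rank $r$
and satisfies
\begin{equation}\label{eq:Gamma}
\Gamma'+\Gamma B=G\Gamma\qquad\text{for some }G\in\mathcal M_r(\K(z)).
\end{equation}
After renumbering the $h_i$, we may write $\Gamma=\Gamma_0\,({\rm I}_r\mid U)$, where
$\Gamma_0$ is a non-singular $r\times r$ submatrix of $\Gamma$ and $U$ has entries in
$\K(z)$. Let $g$ be the first entry of
\[
({\rm I}_r\mid U)\bh=\Gamma_0^{-1}\,\Gamma\bh.
\]
It is non-zero because the $h_i$ are linearly independent over $\K(z)$. The entries
$(T\partial)^kR$ of $\Gamma\bh$ vanish at $0$ to order at least $\ord_0R-r$, so
\[
\ord_0R\leq\ord_0g+r+\deg\det\Gamma_0\leq\ord_0g+(\mu-1)n+O(1).
\]
It remains to bound $\ord_0g$ independently of $n$ and $\bp$.

Fix a disc $\Omega$ containing no pole of $B$, and let $\Sigma$ be the
$\mu$-dimensional $\C$-vector space of solutions of $Y'=BY$ on $\Omega$. Let $W$ be the
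$\C$-span of the products of at most $\mu$ entries of elements of $\Sigma$. It is
finite-dimensional, and it depends neither on $\bp$ nor on the numbering of the
$h_i$.

By~\eqref{eq:Gamma}, the map $Y\mapsto\Gamma Y$ sends $\Sigma$ to solutions of a system
of size $r$. Its kernel thus contains $\mu-r$ independent solutions. They are the
columns of a matrix $Z$ which has rank $\mu-r$ at every point of $\Omega$ and satisfies
$({\rm I}_r\mid U)Z=0$. If $Z_0$ denotes the block formed by the last $\mu-r$ rows of
$Z$, the first $r$ rows form the block $-UZ_0$. Hence $\det Z_0$ is not identically
zero. Consider the minor of $(\bh\mid Z)$ on the rows $1,r+1,\ldots,\mu$. Adding to its
first row the combination of the other rows given by the first row of $U$ turns it
into $(g,0,\ldots,0)$. This minor therefore equals $g\det Z_0$. Since $\bh\in\Sigma$,
both $\det Z_0$ and $g\det Z_0$ are non-zero elements of $W$.

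Let $\mathcal F$ be the field of meromorphic functions on $\C$, restricted to
$\Omega$, and fix a basis of the $\mathcal F$-span of $W$. The coordinates of the
elements of $W$ in this basis span a finite-dimensional $\C$-vector space
$W_0\subset\mathcal F$, independent of $\bp$. As $g\in\mathcal F$, comparing a non-zero
coordinate of $\det Z_0$ with the same coordinate of $g\det Z_0$ shows that $g$ is a
quotient of two non-zero elements of $W_0$. Functions with distinct orders at $0$ are
linearly independent over $\C$, so $\ord_0$ takes only finitely many values on
$W_0\setminus\{0\}$. This bounds $\ord_0g$.\qed

\end{document}
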